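\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\left[0,+\infty\right[}
\newcommand{\RPP}{\left]0,+\infty\right[}
\newcommand{\RMM}{\left]-\infty,0\right[}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\RXX}{\left[-\infty,+\infty\right]}
\newcommand{\emp}{\varnothing}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\up}{\blacktriangle}
\newcommand{\down}{\blacktriangledown}
\newcommand{\persp}{\mathbin{{\blacktriangleright}\mkern-6mu{<}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cam}{cam}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cconv}{\overline{conv}}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
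\setlist[enumerate,2]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Nonlinearly Scaled Perspective Functions\\
via Affine Minorants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bfseries Abstract.}
Brice\~no-Arias, Combettes, and Silva have computed, in locally
convex spaces, the lower semicontinuous convex envelope of
$(x,y)\mapsto s(y)\varphi(x/s(y))$ for nonconvex functions
$\varphi$ and $s$. We give a short proof of their theorem in its
full generality. Listing the continuous affine minorants of this
function produces a single formula, from which all the cases of the
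theorem are read off. The conjugate of the function is never
computed, the structure theory of the auxiliary envelopes is not
needed, and the only external result used is the Fenchel--Moreau
theorem.

\section{Introduction}
\label{sec:1}

This note concerns the following operation, which is due to
Brice\~no-Arias, Combettes, and Silva \cite{BCS}. The letters $\XX$
and $\YY$ always stand for real Hausdorff locally convex spaces.

\begin{definition}[\cite{BCS}]
\label{d:1}
Given a base function $\varphi\colon\XX\to\RXX$ and a scaling
function $s\colon\YY\to\RXX$, set
\begin{equation}
\label{e:pre}
\varphi\ltimes s\colon\XX\times\YY\to\RXX\colon(x,y)\mapsto
\begin{cases}
s(y)\varphi\big(x/s(y)\big),&\text{if }0<s(y)<+\infty;\\
+\infty,&\text{otherwise.}
\end{cases}
\end{equation}
This is the \emph{preperspective}. Its greatest lower
semicontinuous convex minorant is the \emph{perspective}, written
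$\varphi\persp s$.
\end{definition}

Such functions arise in optimal transport, mean field games, and
information theory, among other fields; see \cite{BCS,BCSprox}. The
model case is $\YY=\RR$ and $s\colon y\mapsto y$. For a proper
lower semicontinuous convex base function $f$, with recession
function $\rec f$, it leads to the classical perspective
\cite{Comb18,Rock66}
\begin{equation}
\label{e:classical}
\widetilde{f}\colon\XX\times\RR\to\RX\colon(x,t)\mapsto
\begin{cases}
tf(x/t),&\text{if }t>0;\\
(\rec f)(x),&\text{if }t=0;\\
+\infty,&\text{if }t<0.
\end{cases}
\end{equation}

Convex and concave scaling functions were treated by Mar\'echal
\cite{Mar1,Mar2} and Z\u{a}linescu \cite{Zali08}, under conditions
on a convex base function. These restrictions are lifted in
\cite[Theorem~5.2]{BCS}, which gives $\varphi\persp s$ in closed
form in every nondegenerate case. The proof given there, which is
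the only one we know of, has three stages. First, two envelopes,
denoted by $\down$ and $\up$, are determined explicitly for lower
semicontinuous convex functions \cite[Lemmas~3.2 and 3.3]{BCS}; for
$\up$, this takes a delicate approximation by convex combinations
and nets. Next, $(\varphi\ltimes s)^*$ is computed case by case
\cite[Theorem~4.5]{BCS}. Finally, the resulting expressions are
conjugated again, case by case.

Our aim is to prove the same theorem without these three stages. We
rely on two observations.
\begin{itemize}
\item
Once the slope $x^*$ of an affine minorant of $\varphi\ltimes s$ in
the first variable is fixed, what remains is an affine minorant of
$-\varphi^*(x^*)s$ on the set where $0<s<+\infty$. This gives one
formula, \eqref{e:main}, that covers all cases.
\item
The envelopes $\varphi^{*\down}$ and $\varphi^{*\up}$ enter the
theorem only through their conjugates. These conjugates are suprema
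of known affine minorants of $\varphi$. Their recession functions
can be read from this representation, and their perspectives can be
compared with $\varphi\persp s$ by monotonicity. The envelopes
themselves need not be identified.
\end{itemize}
We take from \cite{BCS} the envelopes and the idea of sorting the
points $x^*$ by the sign of $\varphi^*(x^*)$. Two-term versions of
\eqref{e:main} occur there as intermediate steps in two of the
cases. Other points of contact are indicated as they arise, but no
result of \cite{BCS} is assumed.

Section~\ref{sec:2} fixes the notation and records two classical
facts. Section~\ref{sec:3} contains the little we need about the
envelopes. The affine minorants of the preperspective are described
in Section~\ref{sec:4} and the theorem is proved in
Section~\ref{sec:5}. Section~\ref{sec:6} gives an application of
\eqref{e:main} which plays no role in that proof, and
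Section~\ref{sec:7} concludes.

\section{Notation and preliminary results}
\label{sec:2}

\subsection{Notation}

The topological dual $\XX^*$ of $\XX$ carries the weak$^*$
topology, so that its own dual is $\XX$, and $\XX\oplus\YY$ is the
product space. We agree that $\sup\emp=-\infty$. For a set $A$, the
symbols $\iota_A$, $\sigma_A$, and $\cconv A$ designate its
indicator function, support function, and closed convex hull.

Let $f\colon\XX\to\RXX$. We write $\dom f$ for the set on which
$f<+\infty$, $\cam f$ for the set of continuous affine minorants of
$f$, and $\breve{f}$ for its greatest lower semicontinuous convex
minorant. Its conjugate is
$f^*\colon x^*\mapsto\sup_{x\in\XX}(\pair{x}{x^*}-f(x))$. Thus,
\begin{equation}
\label{e:bi}
f^{**}=\sup_{\ell\in\cam f}\ell\leq f
\quad\text{and}\quad f^{***}=f^*.
\end{equation}
The same applies to functions on $\XX^*$. We call $f$ proper if
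$f\not\equiv+\infty$ and $f$ omits the value $-\infty$. The proper
lower semicontinuous convex functions on $\XX$ form the class
$\Gamma_0(\XX)$ and, for $f$ in this class,
$\rec f\colon x\mapsto\sup_{z\in\dom f}(f(z+x)-f(z))$.

\subsection{Facts from convex analysis}

The Fenchel--Moreau theorem states that $f=f^{**}$ for every
$f\in\Gamma_0(\XX)$ \cite[Chapter~I, Proposition~3.1]{ET}. We use
it in the following form.

\begin{lemma}
\label{l:fm}
Let $f\colon\XX\to\RX$ be proper, with $\cam f\neq\emp$. Then
$\breve{f}=f^{**}\in\Gamma_0(\XX)$. In particular,
$\iota_A^{**}=\iota_{\cconv A}$ for every nonempty set
$A\subset\XX$.
\end{lemma}
\begin{proof}
Since $\breve{f}$ lies between an affine function and $f$, it is in
$\Gamma_0(\XX)$. Moreover, $\cam\breve{f}=\cam f$, whence
$\breve{f}=(\breve{f})^{**}=f^{**}$. For the last claim, note that
$\iota_A$ and $\iota_{\cconv A}\in\Gamma_0(\XX)$ have the same
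continuous affine minorants.
\end{proof}

The next fact is a variant of Rockafellar's identity
$\rec f=\sigma_{\dom f^*}$ \cite[Corollary~3D]{Rock66}. What
matters here is that it holds for any representation of $f$ as a
supremum of affine functions.

\begin{lemma}
\label{l:rec}
Let $\emp\neq A\subset\XX^*$, let $g\colon A\to\RR$, and suppose
that $f=\sup_{x^*\in A}(\pair{\cdot}{x^*}-g(x^*))$ is not
identically $+\infty$. Then $f\in\Gamma_0(\XX)$ and
\begin{equation}
(\forall x\in\XX)(\forall t\in\RP)\quad
\widetilde{f}(x,t)=\sup_{x^*\in A}\big(\pair{x}{x^*}-tg(x^*)\big).
\end{equation}
\end{lemma}
\begin{proof}
Only the case $t=0$ needs an argument. For every $z\in\dom f$, we
have $f(z+x)\leq f(z)+\sigma_A(x)$, so that
$\rho=(\rec f)(x)\leq\sigma_A(x)$. Conversely, suppose that
$\rho<+\infty$ and take $z\in\dom f$ and $x^*\in A$. By induction,
$f(z+nx)\leq f(z)+n\rho$ for every integer $n\geq 1$. Hence
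$\pair{z+nx}{x^*}-g(x^*)\leq f(z)+n\rho$. Dividing by $n$ and
letting $n\to+\infty$, we get $\pair{x}{x^*}\leq\rho$.
\end{proof}

\section{The $\down$ and $\up$ envelopes}
\label{sec:3}

\begin{definition}[{\cite[Definition~3.1]{BCS}}]
Let $f$ be a function with values in $\RXX$. The function
$f^\vee$ equals $f$ on $f^{-1}(\RMM)$, the function $f^\wedge$
equals $f$ on $f^{-1}(\RPP)$, and both equal $+\infty$ elsewhere.
Set $f^\down=(f^\vee)^{**}$ and $f^\up=(f^\wedge)^{**}$.
\end{definition}

From now on, $\varphi\colon\XX\to\RX$ is proper with
$\cam\varphi\neq\emp$, and $s\colon\YY\to\RXX$ is such that
$S=s^{-1}(\RPP)\neq\emp$. We set $C=\cconv S$. Thus, $s^\wedge$ and
$(-s)^\vee$ are equal to $s$ and $-s$ on $S$, and to $+\infty$ off
$S$. Given $y\in\YY$, we abbreviate
\begin{equation}
\label{e:ab}
a=s^\up(y)\quad\text{and}\quad b=-(-s)^\down(y).
\end{equation}
The following bounds can also be found in
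\cite[Section~3]{BCS}.

\begin{lemma}
\label{l:ab}
Let $y\in\YY$.
\begin{enumerate}
\item
\label{l:abi}
We have $a\geq 0$. If $y\notin C$, then $a=+\infty$.
\item
\label{l:abii}
If $\cam(-s)^\vee=\emp$, then $b=+\infty$.
\item
\label{l:abiii}
If $\cam(-s)^\vee\neq\emp$, then $0\leq a\leq b<+\infty$ when
$y\in C$, and $b=-\infty$ when $y\notin C$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:abi}: Since $s^\wedge\geq\iota_S$, Lemma~\ref{l:fm} gives
$s^\up\geq\iota_C$.

\ref{l:abii}: See \eqref{e:bi}.

\ref{l:abiii}: Let $m\in\cam(-s)^\vee$. Then
$(-s)^\vee\geq m+\iota_S$, hence $(-s)^\down\geq m+\iota_C$. This
shows that $b<+\infty$, and that $b=-\infty$ if $y\notin C$. For
every $\ell\in\cam s^\wedge$, the inequality $\ell\leq-m$ holds on
$S$ and therefore on $C$. If $y\in C$, taking the supremum over
$\ell$ and the infimum over $m$ gives $a\leq b$.
\end{proof}

We turn to the base function. The set $D=\dom\varphi^*$ is
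nonempty and $\varphi^*$ omits the value $-\infty$. So $D$ is the
disjoint union of
\begin{equation}
\label{e:NZP}
N=(\varphi^*)^{-1}(\RMM),\quad Z=(\varphi^*)^{-1}(\{0\}),
\quad\text{and}\quad P=(\varphi^*)^{-1}(\RPP).
\end{equation}
For $A\subset D$, $x\in\XX$, and $t\in\RR$, set
\begin{equation}
\label{e:h}
h_A(x,t)=\sup_{x^*\in A}\big(\pair{x}{x^*}-t\varphi^*(x^*)\big)
\quad\text{and}\quad\varphi_A(x)=h_A(x,1).
\end{equation}
When $A$ is $N$ or $P$, we also allow $t=\pm\infty$, which is
unambiguous because $\varphi^*$ does not vanish on these sets.

\begin{lemma}
\label{l:h}
We have $\varphi_D=\breve{\varphi}$,
$\varphi_N=\varphi^{*\down*}$, and $\varphi_P=\varphi^{*\up*}$.
If $\emp\neq A\subset D$, then
$\varphi\geq\varphi_A\in\Gamma_0(\XX)$ and
$h_A=\widetilde{\varphi_A}$ on $\XX\times\RP$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:fm}, $\varphi_D=\varphi^{**}=\breve{\varphi}$. By
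\eqref{e:bi},
$\varphi_N=(\varphi^{*\vee})^*=(\varphi^{*\vee})^{***}
=\varphi^{*\down*}$, and likewise for $\varphi_P$. Finally,
$\varphi_A\leq\varphi_D\leq\varphi$, so that Lemma~\ref{l:rec}
applies to $\varphi_A$.
\end{proof}

\section{Preperspective functions}
\label{sec:4}

Every continuous affine function on $\XX\oplus\YY$ has the form
$x^*\oplus\ell\colon(x,y)\mapsto\pair{x}{x^*}+\ell(y)$, where
$x^*\in\XX^*$ and $\ell\colon\YY\to\RR$ is continuous and affine.
The first item below expresses \cite[Proposition~4.3(i)]{BCS} in
terms of minorants.

\begin{proposition}
\label{p:1}
The preperspective has the following properties.
\begin{enumerate}
\item
\label{p:1i}
$x^*\oplus\ell\in\cam(\varphi\ltimes s)$ if and only if $x^*\in D$
and $\ell\leq-\varphi^*(x^*)s$ on $S$.
\item
\label{p:1ii}
For every $x\in\XX$ and $y\in\YY$,
\begin{equation}
\label{e:main}
(\varphi\ltimes s)^{**}(x,y)=\max\Big\{h_N(x,a),\;
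\sup_{x^*\in Z}\big(\pair{x}{x^*}+\iota_C(y)\big),\;
h_P(x,b)\Big\}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:1i}: It suffices to test the inequality
$x^*\oplus\ell\leq\varphi\ltimes s$ at the points $(s(v)u,v)$ with
$u\in\XX$ and $v\in S$, where it reads
$s(v)(\pair{u}{x^*}-\varphi(u))\leq-\ell(v)$. Now take the supremum
over $u$.

\ref{p:1ii}: Fix $x^*\in D$. By \ref{p:1i}, \eqref{e:bi}, and
Lemma~\ref{l:fm}, the functions $\ell$ such that
$x^*\oplus\ell\in\cam(\varphi\ltimes s)$, and the supremum of their
values at $y$, are as follows:
\begin{equation}
\label{e:table}
\begin{array}{lll}
x^*\in N\colon\quad&\ell\in|\varphi^*(x^*)|\cam s^\wedge,\quad&
\sup_\ell\ell(y)=-a\varphi^*(x^*);\\[1mm]
x^*\in Z\colon&\ell\in\cam\iota_S,&
\sup_\ell\ell(y)=\iota_C(y);\\[1mm]
x^*\in P\colon&\ell\in\varphi^*(x^*)\cam(-s)^\vee,\quad&
\sup_\ell\ell(y)=-b\varphi^*(x^*).
\end{array}
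\end{equation}
Add $\pair{x}{x^*}$ and take the supremum over $x^*\in D$.
\end{proof}

\section{Perspective functions}
\label{sec:5}

Here is \cite[Theorem~5.2]{BCS}, with its items in the original
order. The sign conditions on $\varphi^*$ are written in terms of
the sets \eqref{e:NZP}. For instance, $N=\emp$ means that
$\varphi^*(\XX^*)\subset[0,+\infty]$, and $P=\emp$ means that
$\varphi^*(\XX^*)\subset\left]-\infty,0\right]\cup\{+\infty\}$.

\begin{theorem}
\label{t:1}
Let $\varphi\colon\XX\to\RX$ be a proper function with
$\cam\varphi\neq\emp$, let $s\colon\YY\to\RXX$ satisfy
$S=s^{-1}(\RPP)\neq\emp$, and assume that
\begin{equation}
\label{e:hyp}
N\cup Z\neq\emp\quad\text{or}\quad\cam(-s)^\vee\neq\emp.
\end{equation}
Take $x\in\XX$ and $y\in\YY$, and set $a=s^\up(y)$ and
$b=-(-s)^\down(y)$.
\begin{enumerate}
\item
\label{t:i}
$\varphi\persp s\in\Gamma_0(\XX\oplus\YY)$.
\item
\label{t:ii}
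If $P=\emp$ and $N\neq\emp$, then
\begin{equation}
(\varphi\persp s)(x,y)=
\begin{cases}
a\breve{\varphi}(x/a),&\text{if }0<a<+\infty;\\
(\rec\breve{\varphi})(x),&\text{if }a=0;\\
+\infty,&\text{if }a=+\infty.
\end{cases}
\end{equation}
\item
\label{t:iii}
If $N=P=\emp$, then
$(\varphi\persp s)(x,y)=(\rec\breve{\varphi})(x)+
\iota_{\cconv S}(y)$.
\item
\label{t:iv}
Assume that $N=\emp$.
\begin{enumerate}
\item
\label{t:iva}
If $Z\neq\emp$ and $\cam(-s)^\vee=\emp$, then
$(\varphi\persp s)(x,y)=\sigma_Z(x)+\iota_{\cconv S}(y)$.
\item
\label{t:ivb}
If $P\neq\emp$ and $\cam(-s)^\vee\neq\emp$, then
\begin{equation}
(\varphi\persp s)(x,y)=
\begin{cases}
b\breve{\varphi}(x/b),&\text{if }0<b<+\infty;\\
(\rec\breve{\varphi})(x),&\text{if }b=0;\\
+\infty,&\text{if }b=-\infty.
\end{cases}
\end{equation}
\end{enumerate}
\item
\label{t:v}
Assume that $N\neq\emp$ and $P\neq\emp$.
\begin{enumerate}
\item
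\label{t:va}
$(\varphi\persp s)(x,y)=\max\big\{
(\varphi^{*\down*}\persp s)(x,y),
(\varphi^{*\up*}\persp s)(x,y)\big\}$.
\item
\label{t:vb}
If $\cam(-s)^\vee=\emp$, then
$\varphi^{*\down*}\persp s\geq\varphi^{*\up*}\persp s$ and
\begin{equation}
\label{e:vb}
(\varphi\persp s)(x,y)=
\begin{cases}
a\varphi^{*\down*}(x/a),&\text{if }0<a<+\infty;\\
(\rec\varphi^{*\down*})(x),&\text{if }a=0;\\
+\infty,&\text{if }a=+\infty.
\end{cases}
\end{equation}
\item
\label{t:vc}
If $\cam(-s)^\vee\neq\emp$, then one of the four cases below
occurs and
\begin{multline}
\label{e:vc}
(\varphi\persp s)(x,y)=\\
\begin{cases}
\max\big\{a\varphi^{*\down*}(x/a),\,b\varphi^{*\up*}(x/b)\big\},
&\text{if }0<a<+\infty;\\
\max\big\{(\rec\varphi^{*\down*})(x),\,b\varphi^{*\up*}(x/b)\big\},
&\text{if }a=0<b;\\
(\rec\breve{\varphi})(x),&\text{if }a=0=b;\\
+\infty,&\text{if }a=+\infty.
\end{cases}
\end{multline}
\end{enumerate}
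\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:i}: The function $\varphi\ltimes s$ is proper, as it omits
$-\infty$ and is finite at $(s(v)u,v)$ for $u\in\dom\varphi$ and
$v\in S$. It has a continuous affine minorant $x^*\oplus\ell$ by
Proposition~\ref{p:1}\ref{p:1i}: if $N\cup Z\neq\emp$, take $x^*$
in this set and $\ell=0$; if not, take $x^*\in P=D$ and, using
\eqref{e:hyp}, $\ell\in\varphi^*(x^*)\cam(-s)^\vee$. So
Lemma~\ref{l:fm} gives
$\varphi\persp s=(\varphi\ltimes s)^{**}\in\Gamma_0(\XX\oplus\YY)$.

In particular, $\mu=(\varphi\persp s)(x,y)$ is given by
\eqref{e:main}. Since $\varphi^*=0$ on $Z$, it follows that
\begin{equation}
\label{e:inC}
y\in C\quad\Rightarrow\quad(\forall t\in\RR)\;\;
\mu=\max\big\{h_N(x,a),h_Z(x,t),h_P(x,b)\big\}.
\end{equation}
In what follows, information on $a$ and $b$ comes from
Lemma~\ref{l:ab}, and $h_A(x,t)$ is evaluated for $t\in\RP$ by
Lemma~\ref{l:h} and \eqref{e:classical}.

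\ref{t:ii}: If $a=+\infty$, then $\mu\geq h_N(x,a)=+\infty$.
Otherwise, $y\in C$ and $a\in\RP$, and \eqref{e:inC} with $t=a$
gives $\mu=h_D(x,a)$.

\ref{t:iii}: Here $Z=D$, so \eqref{e:main} gives
$\mu=h_D(x,0)+\iota_C(y)$.

\ref{t:iva}: Since $N=\emp$ and $b=+\infty$, the first and last
terms in \eqref{e:main} are $-\infty$.

\ref{t:ivb}: If $y\notin C$, then $b=-\infty$ and
$\mu\geq h_P(x,b)=+\infty$. Otherwise, $b\in\RP$ and \eqref{e:inC}
with $t=b$ gives $\mu=h_D(x,b)$.

\ref{t:v}: We first show that the middle term in \eqref{e:main}
can be dropped, that is,
\begin{equation}
\label{e:two}
\mu=\max\big\{h_N(x,a),h_P(x,b)\big\}.
\end{equation}
If $a=+\infty$, then $h_N(x,a)=+\infty$ and this is clear.
Otherwise, $y\in C$ and $a\in\RP$, and we use a segment, as in
\cite[Lemma~3.2(ii)]{BCS}. Take $z^*\in Z$ and $n^*\in N$. For
$\theta\in\left]0,1\right]$, the point
$z_\theta^*=(1-\theta)z^*+\theta n^*$ is in $N$ by convexity of
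$\varphi^*$, whence $h_N(x,a)\geq\pair{x}{z_\theta^*}$. Letting
$\theta\downarrow 0$ gives $h_N(x,a)\geq\pair{x}{z^*}$, which
proves \eqref{e:two}.

\ref{t:va}: Let $A$ be $N$ or $P$, and let $x^*\in A$. Since
$\varphi_A\geq\pair{\cdot}{x^*}-\varphi^*(x^*)$, we have
$(\varphi_A\ltimes s)(u,v)\geq\pair{u}{x^*}-\varphi^*(x^*)s(v)$ for
$(u,v)\in\XX\times S$. As $s\geq s^\up$ and $-s\geq(-s)^\down$ on
$S$, the lower semicontinuous convex function
\begin{equation}
(u,v)\mapsto\pair{u}{x^*}+
\begin{cases}
|\varphi^*(x^*)|\,s^\up(v),&\text{if }A=N;\\
\varphi^*(x^*)\,(-s)^\down(v),&\text{if }A=P
\end{cases}
\end{equation}
minorizes $\varphi_A\ltimes s$ and, therefore, $\varphi_A\persp s$.
On the other hand, $\varphi_A\leq\varphi$ implies that
$\varphi_A\persp s\leq\varphi\persp s$. Taking the supremum over
$x^*\in A$, we obtain
\begin{equation}
\label{e:squeeze}
h_N(x,a)\leq(\varphi_N\persp s)(x,y)\leq\mu
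\quad\text{and}\quad
h_P(x,b)\leq(\varphi_P\persp s)(x,y)\leq\mu.
\end{equation}
Since $\varphi_N=\varphi^{*\down*}$ and
$\varphi_P=\varphi^{*\up*}$, the claim follows from \eqref{e:two}.

\ref{t:vb}: Here $b=+\infty$, so \eqref{e:two} becomes
$\mu=h_N(x,a)$, which is \eqref{e:vb}. By \eqref{e:squeeze},
$(\varphi_N\persp s)(x,y)=\mu\geq(\varphi_P\persp s)(x,y)$, and
$(x,y)$ is arbitrary.

\ref{t:vc}: If $y\notin C$, then $a=+\infty$ and $\mu=+\infty$ by
\eqref{e:two}. If $y\in C$, then $0\leq a\leq b<+\infty$, so that
one of the first three cases in \eqref{e:vc} occurs. In the first
two, the formula is \eqref{e:two}. In the third, \eqref{e:inC} with
$t=0$ gives $\mu=h_D(x,0)=(\rec\breve{\varphi})(x)$.
\end{proof}

\section{An application}
\label{sec:6}

When $s$ has a continuous affine majorant on $S$, formula
\eqref{e:main} also yields an expression that does not depend on
the sign of $\varphi^*$. It has the form of the relaxation of a
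composite function due to McCormick \cite{McCo76} and to Tsoukalas
and Mitsos \cite{TM14}, which is therefore exact in this setting.
Minima of a classical perspective over a fixed interval are
considered in \cite[Proposition~2.14]{Comb18}.

\begin{corollary}
\label{c:1}
In the setting of Theorem~\ref{t:1}, assume that
$\cam(-s)^\vee\neq\emp$ and set $f=\breve{\varphi}$. Then
\begin{equation}
(\varphi\persp s)(x,y)=
\begin{cases}
\min_{t\in[a,b]}\widetilde{f}(x,t),&\text{if }y\in C;\\
+\infty,&\text{if }y\notin C.
\end{cases}
\end{equation}
\end{corollary}
\begin{proof}
Set $\mu=(\varphi\persp s)(x,y)$. If $y\notin C$, then $a=+\infty$
and $b=-\infty$, and \eqref{e:main} gives $\mu=+\infty$ since
$D\neq\emp$. Now let $y\in C$, so that $0\leq a\leq b<+\infty$. By
\eqref{e:inC}, $\mu\leq h_D(x,t)=\widetilde{f}(x,t)$ for every
$t\in[a,b]$. We may therefore assume that $\mu\in\RR$, and it
remains to find a point common to the compact intervals
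\begin{equation}
T(x^*)=\big\{t\in[a,b]\;\big|\;
\pair{x}{x^*}-t\varphi^*(x^*)\leq\mu\big\},\quad x^*\in D.
\end{equation}
It is enough to show that any two of them meet. By \eqref{e:inC},
$T(x^*)$ contains $a$ if $x^*\in N\cup Z$, and $b$ if
$x^*\in P\cup Z$. So let $n^*\in N$ and $p^*\in P$, choose
$\theta\in\left]0,1\right[$ such that
$(1-\theta)\varphi^*(n^*)+\theta\varphi^*(p^*)=0$, and set
$z^*=(1-\theta)n^*+\theta p^*$. Then $\varphi^*(z^*)\leq 0$, hence
$\pair{x}{z^*}\leq\pair{x}{z^*}-a\varphi^*(z^*)\leq\mu$. For every
$t$, $\pair{x}{z^*}$ is a convex combination of
$\pair{x}{n^*}-t\varphi^*(n^*)$ and
$\pair{x}{p^*}-t\varphi^*(p^*)$. Thus, the nonempty closed sets
$T(n^*)$ and $T(p^*)$ cover $[a,b]$, and they meet by
connectedness.
\end{proof}

\begin{example}
Let $\XX$ be a normed space, let $\alpha\in\RPP$, and let
$\varphi=\|\cdot\|^2+\alpha$. Assume that $\cam(-s)^\vee\neq\emp$
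and $y\in C$. Since
$\widetilde{\varphi}(x,t)=\|x\|^2/t+\alpha t$ for $t>0$ and
$\widetilde{\varphi}(x,0)=\iota_{\{0\}}(x)$, Corollary~\ref{c:1}
gives $(\varphi\persp s)(x,y)=\widetilde{\varphi}(x,\tau)$, where
$\tau$ is the point of $[a,b]$ nearest to $\|x\|/\sqrt{\alpha}$.
\end{example}

\section{Concluding remarks}
\label{sec:7}

The cases of Theorem~\ref{t:1} record which of the three terms in
\eqref{e:main} are present. Assumption \eqref{e:hyp} serves only to
provide one continuous affine minorant of $\varphi\ltimes s$, and
\eqref{e:table} shows that it is also necessary for the existence
of such a minorant. The explicit descriptions of the envelopes and
of $(\varphi\ltimes s)^*$ obtained in \cite{BCS} remain useful for
other purposes, such as the computation of proximity operators
\cite{BCSprox}, but the closed-form expressions for
$\varphi\persp s$ do not depend on them.

\end{document}
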